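\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A diagonal argument for countable unions of Borel rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\borel}{{\bf\Delta}^{1}_{1}}
\newcommand{\boraone}{{\bf\Sigma}^{0}_{1}}
\newcommand{\boratwo}{{\bf\Sigma}^{0}_{2}}
\newcommand{\boraxi}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\bormtwo}{{\bf\Pi}^{0}_{2}}
\newcommand{\bortwo}{{\bf\Delta}^{0}_{2}}
\newcommand{\borxi}{{\bf\Delta}^{0}_{\xi}}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05}
\footnotetext{{\it Keywords and phrases.} Borel class, coloring, diagonalization, rectangle, universal set}}

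\noindent{\bf Abstract.} Lecomte and Zelen\'y proved that no countable ordinal bounds the Borel rank of the sides needed to decompose a $\bortwo$ countable union of Borel rectangles. They also proved that none bounds the rank needed to color the graph of a partial injection with disjoint domain and range, even when this graph is a difference of two closed sets. We give short proofs of both theorems by diagonalizing against a universal set. The coloring argument also yields their later theorem on finite colorings of closed graphs.

\section{Introduction}

Suppose that a subset of a product of two Polish spaces is a countable union of Borel rectangles. Does its Borel rank give any control on the rank of the sides that one has to use? Lecomte and Zelen\'y showed in [L-Z2] that it does not, even for unions of rectangles whose second side is open. We prove their result in the following form.

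\begin{thm}\label{rect} For every countable ordinal $\xi\geq 1$, there is a partial map $f:\Baire\to\Baire$ such that $\Gr(f)$ is a difference of two closed sets, and $\neg\Gr(f)$ is not of the form $\bigcup_{n\in\omega}C_n\times D_n$ with $C_n\in\boraxi$ and $D_n\subseteq\Baire$. In particular, $\neg\Gr(f)$ is $\bormtwo$ and is not $(\boraxi\times\borel)_\sigma$.\end{thm}

The last sentence is Theorem 1.1 of [L-Z2]. The graph built there is $\boratwo$. Ours has the least possible complexity, in the sense that it cannot be closed: an open set is a countable union of clopen rectangles.

The same question arises for colorings, in connection with the $\mathbb{G}_0$-dichotomy of [K-S-T] and its level by level versions in [L-Z1]. A {\bf countable coloring} of a relation $R$ on $X$ is a map $c:X\to\omega$ with $c(x)\neq c(y)$ whenever $(x,y)\in R$. The main result of [L-Z2], its Theorem 1.2, shows that a very simple relation with a Borel 2-coloring can have only complicated countable colorings.

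\begin{thm}\label{col} For every countable ordinal $\xi\geq 1$, there is a partial injection $i:\Baire\to\Baire$, with domain disjoint from its range, such that $\Gr(i)$ is a difference of two closed sets and admits no $\borxi$-measurable countable coloring.\end{thm}

The proofs in [L-Z2] build on a theorem of M\'atrai [M\'a]. A transfinite induction produces finer Polish topologies, nowhere dense sets that reflect the category of $\boraxi$ sets, and homeomorphisms with closed graph between such sets. This machinery is used again for closed graphs in [L-Z3]. Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] recently developed a forcing counterpart of M\'atrai's method, based on an untagging lemma. A related unboundedness result, for the Lusin-Novikov theorem, was obtained by Holick\'y and Zelen\'y [H-Z] with a method of Harrington.

The proofs below use no auxiliary topology and no construction by induction on $\xi$. We let a parameter $\alpha$ code a sequence of $\boraxi$ sets, and defeat this sequence on the vertical line above $\alpha$. The choices needed for this are Borel in $\alpha$. To lower the complexity of the graph, we store in each of its elements a witness $w$ that lets us check these choices by a closed condition. In Theorem \ref{rect}, $w$ is the value of the function. In Theorem \ref{col}, $w$ is the {\it difference} between the tails of the two ends of an edge. This does no harm, because a comeager set meets all of its translates.

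The ingredients are classical. The last observation underlies the Piccard-Pettis theorem (see 9.9 in [K]), and also the folklore coding of an arbitrary real by two Cohen reals. Diagonal arguments with universal sets, and the use of injective projections to turn Borel graphs into closed ones, appear in the work of Todor\v cevi\'c and Vidny\'anszky [T-V] on a different coloring problem. Our contribution is the way these ideas are combined here. It does not produce candidates for minimal non-colorable graphs, as the methods of [L-Z2] and [G-L-T-Z] do.

Section 2 recalls three textbook facts and defines the diagonal sets. Section 3 contains the proofs of Theorems \ref{rect} and \ref{col}. Section 4, which is not needed for them, adapts the second proof to recover the theorem of [L-Z3].

\section{Diagonal sets}

\noindent{\bf Notation.} We fix $1\leq\xi<\omega_1$. If $B\subseteq P\times Y$ and $\alpha\in P$, then $B_\alpha:=\{y\in Y\mid(\alpha,y)\in B\}$. Concatenation is written by juxtaposition. For a finite sequence $s$, $N_s$ is the set of infinite extensions of $s$, in $2^\omega$ or in $\Z^\omega$ according to the context. We add elements of $\Z^\omega$ coordinatewise, and view $\Baire$ as a closed subset of $\Z^\omega$. The coin-tossing measure on $2^\omega$ is denoted by $\mu$.\bigskip

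Besides the Baire category theorem and the Baire property of Borel sets, we use the following facts, where $Y$ is any Polish space.\medskip

\noindent{\bf (U)} There is a $\boraxi$ subset of $2^\omega\times Y$ whose vertical sections are exactly the $\boraxi$ subsets of $Y$ (22.3 in [K]).\medskip

\noindent{\bf (C)} Every Borel subset of $Y$ is the image of a closed subset of $\Baire$ under a continuous injection (13.7 in [K]).\medskip

\noindent{\bf (B)} Let $B\subseteq\Baire\times Y$ be Borel. If $V\subseteq Y$ is open, then $\{\alpha\mid B_\alpha\mbox{ is comeager in }V\}$ is Borel (16.1 in [K]). If $Y=2^\omega$, then $\alpha\mapsto\mu(B_\alpha)$ is Borel (17.25 in [K]).\medskip

The next lemma is the only place where $\xi$ plays a role.

\begin{lem}\label{diag} Let $Y$ be a Polish space and $X:=\Baire\times Y$. There are Borel sets $B_n\subseteq X$, for $n\in\omega$, with the following property. For every sequence $(C_n)_{n\in\omega}$ of $\boraxi$ subsets of $X$, there is $\alpha\in\Baire$ such that $(C_n)_\alpha=(B_n)_\alpha$ for all $n$.\end{lem}

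\noindent{\bf Proof.} Let $U\subseteq 2^\omega\times(\omega\times X)$ be given by (U), and put
$$B_n:=\big\{(\alpha,y)\in X\mid\alpha\in 2^\omega\ \wedge\ \big(n,(\alpha,y)\big)\in U_\alpha\big\}.$$
Given $(C_n)_{n\in\omega}$, the set $\bigcup_{n}\{n\}\times C_n$ is $\boraxi$, so it is $U_\alpha$ for some $\alpha\in 2^\omega$. For this $\alpha$, we have $(\alpha,y)\in B_n$ exactly when $(\alpha,y)\in C_n$.\hfill$\square$

\section{Negative results}

\noindent{\bf Proof of Theorem \ref{rect}.} We define $f$ on a subset of $X:=\Baire\times 2^\omega$, which is homeomorphic to $\Baire$. Let $(B_n)_{n\in\omega}$ be given by Lemma \ref{diag}. Among the $s\in 2^{n+2}$ maximizing $\mu\big((B_n)_\alpha\cap N_s\big)$, let $s_n(\alpha)$ be the lexicographically least. Put $O_\alpha:=\bigcup_{n}N_{s_n(\alpha)}$. Then
$$\mu(O_\alpha)\leq 1/2,\mbox{ and }O_\alpha\mbox{ meets every }(B_n)_\alpha\mbox{ of positive measure.}\eqno(1)$$
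By (B), the map $\alpha\mapsto\big(s_n(\alpha)\big)_{n\in\omega}\in\prod_n 2^{n+2}$ is Borel. Applying (C) to its graph, we get a closed set $F\subseteq\Baire$ and a continuous bijection $\pi:F\to\Baire$ such that each $s_n\circ\pi$ is continuous. We define
$$f\big(\pi(w),x\big):=w\qquad\mbox{for }w\in F\mbox{ and }x\in O_{\pi(w)}.$$
The set $H:=\big\{\big((\alpha,x),w\big)\mid w\in F\wedge\alpha=\pi(w)\big\}$ is closed. Inside $H$, the graph of $f$ is defined by the open condition ``$x$ extends $s_n\big(\pi(w)\big)$ for some $n$''. Hence $\Gr(f)$ is a difference of two closed sets.

Assume that $\neg\Gr(f)=\bigcup_n C_n\times D_n$, with $C_n\in\boraxi$. Let $\alpha$ be given by Lemma \ref{diag} for $(C_n)_{n\in\omega}$, and let $w:=\pi^{-1}(\alpha)$. The point $\big((\alpha,x),w\big)$ is outside $\Gr(f)$ exactly when $x\notin O_\alpha$, so
$$2^\omega\setminus O_\alpha=\bigcup_{\{n\,\mid\,w\in D_n\}}(B_n)_\alpha.$$
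By (1), the left side has positive measure. So one of the sets $(B_n)_\alpha$ on the right has positive measure. It is disjoint from $O_\alpha$, which contradicts (1).\hfill$\square$\bigskip

\noindent{\bf Proof of Theorem \ref{col}.} This time we work in $X:=\Baire\times\Z^\omega$, which is also homeomorphic to $\Baire$. Let $(B_n)_{n\in\omega}$ be given by Lemma \ref{diag}. By (B), for each $s\in\Z^{<\omega}$ the set
$$E_s:=\{\alpha\in\Baire\mid\exists n\in\omega\ \ (B_n)_\alpha\mbox{ is comeager in }N_s\}$$
is Borel. Choose pairwise disjoint Borel sets $A_s\subseteq E_s$ with $\bigcup_s A_s=\bigcup_s E_s$. By (C), there are closed sets $F_s\subseteq\Z^\omega$ and continuous bijections $\pi_s:F_s\to A_s$. We define
$$i\big(\pi_s(w),\,s0x\big):=\big(\pi_s(w),\,s1(x+w)\big)\qquad\mbox{for }s\in\Z^{<\omega},\ w\in F_s\mbox{ and }x\in\Z^\omega.$$
The point $\alpha=\pi_s(w)$ determines $s$ and $w$, and on the line above $\alpha$ the map $i$ is a bijection from $\{\alpha\}\times N_{s0}$ onto $\{\alpha\}\times N_{s1}$. Thus $i$ is a well-defined partial injection, with domain disjoint from its range.

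The clopen sets $R_s:=(\Baire\times N_{s0})\times(\Baire\times N_{s1})$ are pairwise disjoint and cover $\Gr(i)$. A point $\big((\alpha,s0x),(\beta,s1y)\big)$ of $R_s$ is in $\Gr(i)$ exactly when
$$y-x\in F_s\quad\mbox{and}\quad\alpha=\beta=\pi_s(y-x).$$
This is a closed condition. So $\Gr(i)$ is closed in the open set $\bigcup_s R_s$, and is therefore a difference of two closed sets.

Now let $c:X\to\omega$ be $\borxi$-measurable, and let $\alpha$ be given by Lemma \ref{diag} for the sets $C_n:=c^{-1}(\{n\})$. The Borel sets $(B_n)_\alpha=(C_n)_\alpha$ cover $\Z^\omega$, so one of them is comeager in a basic open set. Hence $\alpha\in A_s$ for some $s$. Write $\alpha=\pi_s(w)$, and pick $n$ such that $(C_n)_\alpha$ is comeager in $N_s$. The maps $x\mapsto s0x$ and $x\mapsto s1(x+w)$ are homeomorphisms from $\Z^\omega$ onto open subsets of $N_s$. So, for comeager many $x$, both $s0x$ and $s1(x+w)$ lie in $(C_n)_\alpha$. For such an $x$, the map $c$ takes the value $n$ at $(\alpha,s0x)$ and at $i(\alpha,s0x)$. Thus $c$ is not a coloring of $\Gr(i)$.\hfill$\square$\bigskip

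\noindent{\bf Remarks.} (a) The map $f$ has a Borel domain and a Borel graph, so it is Borel. The set $\neg\Gr(f)$ is the union of $\neg\mathrm{Domain}(f)\times\Baire$ and the rectangles $f^{-1}(V)\times\neg V$, for $V$ basic clopen. So it is a $\bortwo$ set in $(\borel\times\boraone)_\sigma$, as required for the question in the introduction.\smallskip

\noindent (b) The domain of $i$ is the Borel set $\bigcup_s A_s\times N_{s0}$. Its characteristic function is a Borel 2-coloring of $\Gr(i)$.

\section{Closed graphs}

A closed irreflexive relation on $\Baire$ has a continuous countable coloring, so the graph in Theorem \ref{col} cannot be closed. Whether it can be closed when only finite colorings are to be excluded was asked at the end of [L-Z2], and settled in [L-Z3]. To get this result, it is enough to replace the pairs $(s0,s1)$ above by other pairs.

\begin{thm}[Lecomte-Zelen\'y] For every countable ordinal $\xi\geq 1$, there is a partial injection $i:\Baire\to\Baire$, with domain disjoint from its range, such that $\Gr(i)$ is closed and admits no $\borxi$-measurable finite coloring.\end{thm}

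\noindent{\bf Proof.} Keep $X$ and $(B_n)_{n\in\omega}$ from the proof of Theorem \ref{col}. Let $S$ be the set of pairs $(s,t)$ of nonempty elements of $\Z^{<\omega}$ such that
$$s(0)<t(0),\qquad|s|=t(0)+1,\qquad|t|=s\big(t(0)\big)+1.$$
A pair $(u,v)\in\Z^\omega\times\Z^\omega$ lies in $N_s\times N_t$ for some $(s,t)\in S$ exactly when $u(0)<v(0)$, $v(0)\geq 0$ and $u\big(v(0)\big)\geq 0$. In this case $(u,v)$ determines $|s|$ and $|t|$, and hence $(s,t)$. So the sets $R_p:=(\Baire\times N_s)\times(\Baire\times N_t)$, for $p=(s,t)\in S$, are pairwise disjoint, and their union is clopen.

For $p=(s,t)\in S$, let $E_p$ be the Borel set of those $\alpha$ for which some $(B_n)_\alpha$ is comeager both in $N_s$ and in $N_t$. Obtain $A_p$, $F_p$ and $\pi_p$ from the sets $E_p$ as before, and define
$$i\big(\pi_p(w),\,sx\big):=\big(\pi_p(w),\,t(x+w)\big)\qquad\mbox{for }p=(s,t)\in S,\ w\in F_p\mbox{ and }x\in\Z^\omega.$$
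Since $N_s\cap N_t=\emptyset$, the same verification shows that $i$ is a partial injection with domain disjoint from its range, and that $\Gr(i)$ is a closed subset of $\bigcup_p R_p$. Hence $\Gr(i)$ is closed.

Let $c:X\to\omega$ be $\borxi$-measurable with finite range, and let $\alpha$ be given by Lemma \ref{diag} for the sets $C_n:=c^{-1}(\{n\})$. For each $j\in\omega$, the Baire category theorem gives a color $n_j$ and a finite sequence $t_j$ with $t_j(0)=j$ such that $(C_{n_j})_\alpha$ is comeager in $N_{t_j}$. Some color is equal to $n_j$ for infinitely many $j$, so there are $k<j$ with $n_k=n_j$ and $|t_k|\leq j$. Extend $t_k$ to a sequence $s$ of length $j+1$ with $s(j)=|t_j|-1$. Then $(s,t_j)\in S$ and $\alpha\in E_{(s,t_j)}$.

It follows that $\alpha=\pi_p(w)$ for some $p=(s',t')\in S$ and $w\in F_p$. Pick $n$ such that $(C_n)_\alpha$ is comeager in $N_{s'}$ and in $N_{t'}$. For comeager many $x$, the map $c$ takes the value $n$ at $(\alpha,s'x)$ and at $i(\alpha,s'x)=\big(\alpha,t'(x+w)\big)$. Thus $c$ is not a coloring of $\Gr(i)$.\hfill$\square$

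\section{References}

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, {\it preprint} (2026), arXiv:2604.05554

\noindent [H-Z]\ \ P. Holick\'y and M. Zelen\'y, There is no bound on Borel classes of graphs in the Luzin-Novikov theorem, {\it Dissertationes Math.} 576 (2022), 1-77

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366, 5 (2014), 2345-2373

\noindent [L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66-84

\noindent [L-Z3]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs, arXiv:1406.7544

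\noindent [M\'a]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences, {\it Fund. Math.} 183, 2 (2004), 157-168

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, arXiv:1710.05079

\end{document}
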